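\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\msc}{m_{\mathrm{sc}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\unN}{\llbracket 1,N\rrbracket}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
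\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\OO}{O}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0mm}{-2\baselineskip}{1\baselineskip}{\normalfont\large\scshape\centering}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{-\baselineskip}{-0.6em}{\normalfont\itshape}}
\makeatother

\title{\Large\bfseries Spectral Rounding and Gaussian Fluctuations of Eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bourgade and Yau that eigenvector projections of generalized Wigner
matrices are asymptotically independent Gaussians. It covers every index in the spectrum, uses no stochastic
dynamics, and quotes from random matrix theory only the isotropic local semicircle law and eigenvalue rigidity.
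It rests on two observations: (1) rounding the eigenvalues of $A$ at random, without bias, barely changes the law
of $A+\sqrt t\,\mathrm{GOE}$ in total variation, and (2) the rounded ensemble is invariant under a product of large
orthogonal groups, which turns the test vector into a Gaussian vector. The Gaussian component is then removed by a
replacement argument, given in full, which needs only an elementary bound on small gaps.
\end{abstract}

\noindent{\small\emph{Keywords}: Universality, Quantum unique ergodicity, Randomized rounding.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The eigenfunctions of a chaotic quantum system are expected to resemble random waves. Their mass should
equidistribute, which for negatively curved manifolds is the quantum unique ergodicity conjecture of Rudnick and
Sarnak \cite{RudSar1994}, and their values should be Gaussian, as predicted by Berry \cite{Ber1977}. For the Gaussian
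ensembles GOE and GUE both properties follow from symmetry, since the eigenbasis is Haar distributed. A general
matrix with independent entries has no such symmetry.

Knowles and Yin \cite{KnoYin2013} and Tao and Vu \cite{TaoVu2012} proved that the eigenvectors of a Wigner matrix are
asymptotically Gaussian if the entries share four moments with the Gaussian ensemble (two suffice at the edge
\cite{KnoYin2013}). Bourgade and Yau \cite{BouYau2017} removed the moment condition. They first treat matrices with a
small Gaussian component: the eigenvectors follow a diffusion driven by the Dyson Brownian motion, their conditional
moments solve a parabolic equation, and a maximum principle shows that this equation relaxes. They then remove the
Gaussian component with a variant of the comparison theorem of \cite{KnoYin2013}. That theorem assumes level
repulsion, which they take from the proofs of gap and edge universality \cite{ErdYau2015,BouErdYau2014}. Level repulsion
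in the whole spectrum was later established in \cite{BenLop2022}.

Several other approaches are now available. Marcinek and Yau \cite{MarYau2022} handle several directions at once in
the bulk, by an energy method for a colored moment flow. Benigni and Lopatto \cite{BenLop2026} do so in the whole
spectrum. They compare the eigenvector diffusion with a reference dynamics containing an Ornstein--Uhlenbeck part,
and conclude by Green function comparison. Two methods avoid the eigenvector flow. Osman \cite{Osm2026} uses partial
diagonalization and supersymmetric integral formulas for matrices with a Gaussian component, with eigenvectors
labelled by energy rather than by index. He, Huang and Wang \cite{HeHuaWan2025} compute the law of edge eigenvectors
directly.

In this paper we show that a matrix with a small Gaussian component is close, in total variation, to an ensemble with
enough exact symmetry to make its eigenvectors Gaussian. Consider $A+\sqrt t\,W$, where $A$ is diagonal and $W$ is a GOE
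matrix. If the eigenvalues of $A$ had large multiplicities, the law of $A+\sqrt t\,W$ would be invariant under rotations
of each eigenspace. A test vector $\bq$ could then be replaced by a vector with a uniformly random direction in each
eigenspace. If the mass of $\bq$ in each eigenspace is nearly proportional to its dimension, this is essentially a
Gaussian vector, and its projections on \emph{any} independent orthonormal basis are independent Gaussians.

We create these multiplicities by rounding the eigenvalues of $A$ in blocks of $K$ consecutive ones, where $K$ is a small
power of $N$. In the bulk each eigenvalue moves by about $\ell=K/N$, and we hide this move in the diagonal of
$\sqrt t\,W$, whose entries have variance $\sigma^2\approx t/N$. A deterministic rounding cannot be hidden, as its
relative entropy is of order $N\ell^2/\sigma^2=K^2/t$. For a random rounding with mean zero this term cancels. What is
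left is $N\ell^4/\sigma^4=K^4/(Nt^2)$, which is small. We call this operation \emph{spectral rounding}.

We now define the model. Throughout, $\FF=\RR$ and $\beta=1$ in the symmetric case, and $\FF=\CC$ and $\beta=2$ in the
Hermitian case. A complex random variable is also viewed as a vector in $\RR^2$.

\begin{definition}\label{def:wig}
A self-adjoint $N\times N$ matrix $H=(h_{ij})$ over $\FF$ is a generalized Wigner matrix if the entries $h_{ij}$, $i\leq j$,
are independent and centered and, with constants independent of $i,j,N$:
\begin{enumerate}[(i)]
\item $\sum_i\E|h_{ij}|^2=1$ for each $j$;
\item $c\leq N\,\E|h_{ij}|^2\leq C$, and in the Hermitian case $N\Cov(h_{ij})\geq c$ as a $2\times 2$ matrix for $i<j$;
\item $\E|\sqrt N h_{ij}|^p\leq C_p$ for each $p\in\mathbb N$.
\end{enumerate}
\end{definition}

We write $\la_1\leq\dots\leq\la_N$ for the eigenvalues and $u_1,\dots,u_N$ for a corresponding orthonormal eigenbasis, chosen
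in any measurable way. Let $\mathscr N_1,\mathscr N_2,\dots$ be independent standard Gaussian variables in $\FF$, normalized by
$\E|\mathscr N_j|^2=1$.

\begin{theorem}\label{thm:main}
Let $(H_N)_{N\geq1}$ be generalized Wigner matrices, symmetric or Hermitian, and let $P$ be a polynomial in $m$ variables.
For all large enough $N$,
\begin{equation}\label{eqn:main}
\sup_{\substack{I\subset\unN,\ |I|=m\\ \bq\in\FF^N,\ |\bq|=1}}
\Big|\E P\Big(\big(N|\scp{\bq}{u_k}|^2\big)_{k\in I}\Big)-\E P\Big(\big(|\mathscr N_j|^2\big)_{j=1}^m\Big)\Big|\leq N^{-1/1000}.
\end{equation}
In particular $\sqrt N(|\scp{\bq}{u_k}|)_{k\in I}$ converges to $(|\mathscr N_j|)_{j=1}^m$ in law and in moments, uniformly in
$I$ and $\bq$.
\end{theorem}

This contains \cite[Theorem 1.2]{BouYau2017}, where the Hermitian statement is normalized by a factor $2$, the vector $\bq$
is real, the exponent may depend on $P$, and indices at distance between $N^{1/4}$ and $N^{1-\delta}$ from the edges are
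excluded. Normality at all indices is known \cite{BenLop2026}; our contribution is the proof. As in \cite{BouYau2017},
local quantum unique ergodicity follows.

\begin{corollary}[Local quantum unique ergodicity]\label{cor:QUE}
Let $\varphi:\unN\to[-1,1]$ have sum zero and support of size $n\geq1$. For any $k\in\unN$ and $\delta>0$,
$$
\Prob\Big(\Big|\frac Nn\sum_{a}\varphi(a)|u_k(a)|^2\Big|>\delta\Big)\leq \frac{C}{\delta^2}\Big(N^{-1/1000}+\frac1n\Big).
$$
\end{corollary}

The only random matrix results that we quote are the isotropic local law and rigidity (Theorem \ref{thm:ILSC}). Both are
also inputs of \cite{BouYau2017} and \cite{BenLop2026}. Spectral rounding appears to be new, and it replaces the whole
dynamical part of those proofs. The removal of the Gaussian component uses known ideas. The replacement argument with a
cutoff on the gaps is that of Tao and Vu \cite{TaoVu2011,TaoVu2010,TaoVu2012}. It requires only that gaps exceed $N^{-1-\e}$,
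even at the edge, and we obtain this from an interlacing argument of Nguyen, Tao and Vu \cite{NguTaoVu2017} instead of
level repulsion. We prove both steps for generalized Wigner matrices. We do not address the other results of
\cite{BouYau2017}, such as the optimal relaxation time in the bulk, or the finer results of \cite{BenLop2026,Osm2026}.

Section \ref{sec:round} proves the rounding theorem, for a deterministic matrix $A$. Section \ref{sec:div} checks its
hypotheses for generalized Wigner matrices. Section \ref{sec:gap} bounds the probability of a small gap, and Section
\ref{sec:proof} removes the Gaussian component.

\medskip
\noindent\emph{Notation.} We fix a unit vector $\bq\in\FF^N$ and a set $I\subset\unN$ of size $m$; all estimates are uniform in
both. For a self-adjoint matrix $M$ we set
$$
X_k(M)=N|\scp{\bq}{u_k(M)}|^2,\qquad X_I(M)=(X_k(M))_{k\in I},\qquad \bZ=(|\mathscr N_j|^2)_{j=1}^m .
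$$
For $\Theta:\RR^m\to\RR$, $\|\Theta\|_r$ is the largest sup norm of its partial derivatives of orders $0,\dots,r$. The matrix $W$
is drawn from the GOE or GUE, independently of all other matrices, with $\E|W_{ij}|^2=1/N$ for $i\neq j$ and
$\E W_{ii}^2=2/(\beta N)$. An event has \emph{overwhelming probability} if, for each $D$, it fails with probability at most
$N^{-D}$ for large $N$. Constants, and the meaning of ``large $N$'', may depend on $m$, on the parameter $\e$ of Section
\ref{sec:div} and on the constants in Definition \ref{def:wig}.

\section{Spectral rounding}\label{sec:round}

In this section $A$ is a deterministic self-adjoint matrix over $\FF$, with eigenvalues $\alpha_1\leq\dots\leq\alpha_N$. The
numbers $\omega_a=X_a(A)$ are the weights of $\bq$ in an eigenbasis of $A$.

\begin{theorem}\label{thm:round}
Let $K\geq(\log N)^2$, and partition $\unN$ into intervals $B$, called blocks, with $K\leq|B|\leq 2K$. Let $\rho\geq1$ and
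$\ell_B>0$. Assume that for each block $B$, all $a,b\in B$ and all intervals $J\subset B$,
\begin{equation}\label{eqn:hyp}
|\alpha_a-\alpha_b|\leq\ell_B,\qquad \omega_a\leq\rho,\qquad \Big|\sum_{j\in J}(\omega_j-1)\Big|\leq\rho\sqrt K .
\end{equation}
Then for any $t>0$ and any $\Theta\in\mathscr C^1(\RR^m)$,
\begin{equation}\label{eqn:round}
\big|\E\,\Theta\big(X_I(A+\sqrt t\,W)\big)-\E\,\Theta(\bZ)\big|\leq
C\|\Theta\|_1\bigg(\frac Nt\Big(\sum_B|B|\,\ell_B^4\Big)^{1/2}+\frac{\rho\log N}{\sqrt K}\bigg).
\end{equation}
\end{theorem}

The cancellation described in the introduction is the content of the next lemma. It is the usual second moment
computation for Gaussian mixtures, familiar from testing theory \cite{IngSus2003}.

\begin{lemma}\label{lem:TV}
Let $\zeta\in\RR^N$ have independent centered coordinates with $|\zeta_a|\leq r_a$, and let $g$ be an independent standard
Gaussian vector in $\RR^N$. For any $\sigma>0$,
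$$
d_{\rm TV}(\sigma g+\zeta,\sigma g)\leq \Delta:=\sigma^{-2}\Big(\sum_a r_a^4\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
We may assume $\sigma=1$ and $\Delta\leq1$. The law of $g+\zeta$ has density $f(x)=\E\, e^{\scp{x}{\zeta}-|\zeta|^2/2}$ with
respect to that of $g$. If $\zeta'$ is an independent copy of $\zeta$, integration over $g$ gives
$$
\E f(g)^2=\E\, e^{\scp{\zeta}{\zeta'}}=\prod_a\E\, e^{\zeta_a\zeta_a'}\leq e^{\Delta^2/2}.
$$
The last step is Hoeffding's lemma, $\E\, e^X\leq e^{b^2/2}$ for centered $X$ with $|X|\leq b$. Hence
$\E|f(g)-1|\leq(e^{\Delta^2/2}-1)^{1/2}\leq \Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:round}]
By invariance of $W$ we may assume that $A={\rm diag}(\alpha_1,\dots,\alpha_N)$, so that $\omega_a=N|\bq(a)|^2$. We may also assume
$\rho\log N\leq\sqrt K$, as otherwise the bound is trivial.

\medskip
\noindent\emph{First step: rounding.} Let $c_B$ be the midpoint of the smallest interval containing $\{\alpha_a:a\in B\}$.
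Independently for each $a\in B$ and each block, and independently of $W$, set
$$
\hat\alpha_a=\begin{cases}c_B+\ell_B&\text{with probability }p_a,\\ c_B-\ell_B&\text{with probability }1-p_a,\end{cases}
\qquad p_a=\frac12+\frac{\alpha_a-c_B}{2\ell_B}\in\Big[\frac14,\frac34\Big].
$$
Then $\E\hat\alpha_a=\alpha_a$ and $|\hat\alpha_a-\alpha_a|\leq2\ell_B$. Let $\hat A={\rm diag}(\hat\alpha_1,\dots,\hat\alpha_N)$ and
$\hat H=\hat A+\sqrt t\,W$. The matrices $\hat H$ and $A+\sqrt t\,W$ have the same off-diagonal part, which is independent of their
diagonals. Lemma \ref{lem:TV} with $\sigma^2=2t/(\beta N)$ therefore gives
\begin{equation}\label{eqn:TV}
d_{\rm TV}\big(\hat H,A+\sqrt t\,W\big)\leq\frac{4N}t\Big(\sum_B|B|\,\ell_B^4\Big)^{1/2}.
\end{equation}
This is the first error term in (\ref{eqn:round}), and it remains to study $\hat H$.

\medskip
\noindent\emph{Second step: the new eigenspaces.} The rounding splits each block into two \emph{cells}, according to the value
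of $\hat\alpha_a$. We claim that, with probability at least $1-C/N$, every cell $S$ satisfies
\begin{equation}\label{eqn:cells}
|S|\geq K/8,\qquad \Big|\sum_{a\in S}(\omega_a-1)\Big|\leq2\rho\sqrt K\log N .
\end{equation}
Let $S$ be the upper cell of $B$; the lower one is treated in the same way. We have $\E|S|\geq|B|/4$. As $p_a$ is monotone on $B$,
the sets $\{a\in B:p_a>x\}$ are intervals, so by (\ref{eqn:hyp})
$$
\Big|\E\sum_{a\in S}(\omega_a-1)\Big|=\Big|\int_0^1\sum_{a\in B:\,p_a>x}(\omega_a-1)\,\rd x\Big|\leq\rho\sqrt K .
$$
Both quantities in (\ref{eqn:cells}) are sums of $|B|$ independent terms, ranging in intervals of length at most $1$ and $\rho$
respectively. By Hoeffding's inequality the two bounds fail with probability at most $e^{-K/32}$ and $2e^{-(\log N)^2}$. A union
bound proves the claim. As $1/N\leq K^{-1/2}$, we may now fix $\hat A$ satisfying (\ref{eqn:cells}).

\medskip
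\noindent\emph{Third step: symmetry.} Almost surely $\hat H$ has simple spectrum; let $\hat u_1,\dots,\hat u_N$ be its
eigenvectors. For $p\in\FF^N$ let $p_S$ be the restriction of $p$ to the cell $S$. Any orthogonal (or unitary) matrix which is block
diagonal with respect to the cells commutes with $\hat A$, so conjugation by it preserves the law of $\hat H$. Consequently
\emph{the law of $(|\scp{p}{\hat u_k}|)_{k\in I}$ depends on $p$ only through the norms $|p_S|$}.

Let $g$ be a standard Gaussian vector in $\FF^N$, independent of $\hat H$, and define $p$ by $p_S=\sqrt N|\bq_S|\,g_S/|g_S|$.
Conditioning on $g$, we see that $X_I(\hat H)$ has the same law as $(|\scp{p}{\hat u_k}|^2)_{k\in I}$. Conditioning on $\hat H$,
we see that $(|\scp{g}{\hat u_k}|^2)_{k\in I}$ has exactly the law of $\bZ$.

It remains to bound the effect of $r=p-g$. The inequality $|\sqrt x-\sqrt y|\leq|x-y|/\sqrt y$, used twice with $y=|S|$, gives
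$$
|r_S|=\big|\sqrt N|\bq_S|-|g_S|\big|\leq|S|^{-1/2}\Big(\Big|\sum_{a\in S}(\omega_a-1)\Big|+\big||g_S|^2-|S|\big|\Big).
$$
The variance of $|g_S|^2$ is at most $2|S|$. With (\ref{eqn:cells}) we obtain $\E|r_S|^2/|S|\leq\kappa^2$, where
$\kappa=C\rho K^{-1/2}\log N\leq C$. The vectors $r_S$ are rotation invariant, mutually independent, and independent of $\hat H$. Hence
$$
\E|\scp{r}{\hat u_k}|^2=\sum_S\frac{\E|r_S|^2}{|S|}\,\E|(\hat u_k)_S|^2\leq\kappa^2 .
$$
By the Cauchy--Schwarz inequality, $\E\big||\scp{p}{\hat u_k}|^2-|\scp{g}{\hat u_k}|^2\big|\leq\kappa(2+\kappa)$. This gives the
second error term in (\ref{eqn:round}).
\end{proof}

\section{Gaussian divisible ensembles}\label{sec:div}

\subsection{Isotropic local semicircle law.}
Fix $\e\in(0,1/500]$, and set
$$
L=N^\e,\qquad\eta=L/N,\qquad \cV=\{\bq,e_1,\dots,e_N\},\qquad \hat k=\min(k,N+1-k),
$$
where $(e_a)$ is the canonical basis. Let $\varrho(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$, let $\msc(z)=(-z+\sqrt{z^2-4})/2$ be its
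Stieltjes transform, and define $\gamma_k\in[-2,2]$ by $\int_{-2}^{\gamma_k}\varrho=k/N$. We use the elementary bounds
\begin{gather}
|\msc(z)|\leq1,\qquad |\msc(z)|^{-1}\leq|z|+1,\qquad \im\msc(z)\leq|z^2-4|^{1/2},\label{eqn:msc}\\
2-|\gamma_k|\leq C(\hat k/N)^{2/3},\qquad\gamma_{k+1}-\gamma_k\leq CN^{-2/3}\hat k^{-1/3}.\label{eqn:gamma}
\end{gather}
The first part of the following theorem is \cite[Theorem 2.12 and Remark 2.6]{BloErdKnoYauYin2014}. The second is
\cite[Theorem 7.6]{ErdKnoYauYin2013}, as recorded in \cite[Section 2.2]{BloErdKnoYauYin2014}; it goes back to \cite{ErdYauYin2012}.
Both hold with any positive power of $N$ in place of $L^{1/4}$ and $L$.

\begin{theorem}[Isotropic local law and rigidity]\label{thm:ILSC}
Let $H$ be a generalized Wigner matrix and $G(z)=(H-z)^{-1}$. With overwhelming probability, for all $v,w\in\cV$, all $z=E+\ii y$
with $|E|\leq3$ and $\eta\leq y\leq1$, and all $k\in\unN$,
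\begin{gather}
|\scp{v}{G(z)w}-\msc(z)\scp{v}{w}|\leq L^{1/4}\bigg(\sqrt{\frac{\im\msc(z)}{Ny}}+\frac1{Ny}\bigg),\label{eqn:iso}\\
|\la_k-\gamma_k|\leq L\,N^{-2/3}\hat k^{-1/3}.\label{eqn:rig}
\end{gather}
\end{theorem}

Most uses of this theorem go through one quantity. For a self-adjoint matrix $M$, let
$$
\Gamma(M)=\sup_{E\in\RR}\ \max_{v,w\in\cV}\big|\scp{v}{(M-E-\ii\eta)^{-1}w}\big|.
$$

\begin{lemma}\label{lem:Gamma}
\begin{enumerate}[(i)]
\item For large $N$, (\ref{eqn:iso}) and (\ref{eqn:rig}) imply $\|H\|\leq5/2$ and $\Gamma(H)\leq2$.
\item If $\Gamma(M)\leq2$, and $M'$ differs from $M$ only in the entries $(a,b)$ and $(b,a)$, by at most $1/8$, then $\Gamma(M')\leq4$.
\item If $\Gamma(M)\leq4$, then for all $v\in\cV$, $k\in\unN$ and $E\in\RR$ the eigenvalues and eigenvectors of $M$ satisfy
\begin{equation}\label{eqn:deloc}
N|\scp{v}{u_k}|^2\leq4L,\qquad\sum_j\frac{|\scp{v}{u_j}|^2}{|\la_j-E|+\eta}\leq C\log N .
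\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The norm bound follows from (\ref{eqn:rig}), and gives $\|G(E+\ii\eta)\|\leq2$ for $|E|>3$. For $|E|\leq3$ and $y=\eta$, the right
side of (\ref{eqn:iso}) is at most $2L^{-1/4}$.

(ii) The resolvent identity gives $\Gamma(M')\leq\Gamma(M)+\frac14\Gamma(M)\Gamma(M')\leq2+\frac12\Gamma(M')$, and $\Gamma(M')$ is finite.

(iii) For all $E$ we have $\sum_j\eta|\scp{v}{u_j}|^2/((\la_j-E)^2+\eta^2)\leq4$. The choice $E=\la_k$ gives the first bound. Moreover
the measure $\sum_j|\scp{v}{u_j}|^2\delta_{\la_j}$ gives mass at most $8\eta$ to any interval of length $2\eta$. So the eigenvalues with
$n\eta\leq|\la_j-E|<(n+1)\eta$ contribute at most $16/(n+1)$ to the sum in (\ref{eqn:deloc}). We add these bounds over
$0\leq n\leq1/\eta$; the remaining eigenvalues contribute at most $1$.
\end{proof}

\subsection{Normality for a small Gaussian component.}
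The next result takes the place of \cite[Corollary 4.4]{BouYau2017}. Since $\e$ is arbitrary, it covers all
$t\geq N^{-1/3+\delta}$.

\begin{proposition}\label{prop:div}
Let $H$ be a generalized Wigner matrix and $t\geq L^{20}N^{-1/3}$. Then
$$
\big|\E\,\Theta\big(X_I(H+\sqrt t\,W)\big)-\E\,\Theta(\bZ)\big|\leq C\|\Theta\|_1/L .
$$
\end{proposition}

\begin{proof}
Let $K=\lceil L^8\rceil$ and take any partition into blocks with $K\leq|B|\leq2K$. We condition on $H$, and may assume (\ref{eqn:iso})
and (\ref{eqn:rig}). We will check (\ref{eqn:hyp}) for $A=H$ with
$$
\rho=L^2,\qquad \ell_B=C_1KN^{-2/3}n_B^{-1/3},\qquad\text{where }n_B=\max_{k\in B}\hat k\geq K/2
$$
and $C_1\geq1$ is a large constant. This suffices. Indeed $\sum_B|B|\ell_B^4\leq CK^4N^{-8/3}\sum_k\hat k^{-4/3}\leq CK^4N^{-8/3}$, so
the bracket in (\ref{eqn:round}) is at most $CK^2N^{-1/3}/t+L^{-2}\log N\leq C/L$.

\medskip
\noindent\emph{First step: the eigenvalues.} By (\ref{eqn:gamma}) and (\ref{eqn:rig}), the diameter of $\{\la_k:k\in B\}$ is at most
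$$
CN^{-2/3}\Big(\sum_{k\in B}\hat k^{-1/3}+L\max_{k\in B}\hat k^{-1/3}\Big).
$$
If $n_B\geq4K$, then $\hat k\geq n_B/2$ on $B$. If $n_B<4K$, the bracket is at most $CK^{2/3}$. In both cases the diameter is at most
$\ell_B$. We also have $\eta\leq\ell_B\leq\min(1,C(n_B/N)^{2/3})$, and $||\la_k|-2|\leq C(n_B/N)^{2/3}$ for $k\in B$. By (\ref{eqn:msc}),
\begin{equation}\label{eqn:Imm}
\im\msc(z)\leq C(n_B/N)^{1/3}\leq\frac{CK}{N\ell_B}\qquad\text{if }|z-\la_k|\leq2\ell_B\text{ for some }k\in B .
\end{equation}

\noindent\emph{Second step: the weights.} The bound $\omega_a\leq\rho$ follows from (\ref{eqn:deloc}). The last condition in
(\ref{eqn:hyp}) is a known consequence of the local law, also used in \cite{BenLop2026}; we include a proof. Let
$J=\llbracket j_1,j_2\rrbracket\subset B$ and $E_i=\la_{j_i}$, and define
$$
s(z)=\sum_a\frac{\omega_a-1}{\la_a-z}=N\scp{\bq}{G(z)\bq}-\sum_i\scp{e_i}{G(z)e_i},\qquad
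f(x)=\frac1\pi\int_{E_1}^{E_2}\frac{\eta\,\rd E}{(x-E)^2+\eta^2}.
$$
For every $a$ we have $|f(\la_a)-\mathbf 1_{a\in J}|\leq\sum_{i=1,2}\eta/(|\la_a-E_i|+\eta)$. Moreover
$|\omega_a-1|\leq N|\scp{\bq}{u_a}|^2+\sum_i|\scp{e_i}{u_a}|^2$. Thus (\ref{eqn:deloc}) gives
\begin{equation}\label{eqn:smooth}
\sum_{a\in J}(\omega_a-1)=\frac1\pi\im\int_{E_1}^{E_2}s(E+\ii\eta)\,\rd E+\OO(L\log N).
\end{equation}
We move the path of integration to the other three sides of the rectangle $[E_1,E_2]+\ii[\eta,\ell_B]$. The terms $\msc$ cancel
in $s$, so on this rectangle (\ref{eqn:iso}) and (\ref{eqn:Imm}) yield
$$
|s(E+\ii y)|\leq CL\bigg(\sqrt{\frac K{\ell_By}}+\frac1y\bigg).
$$
Each of the three sides has length at most $\ell_B$, and contributes $\OO(L(\sqrt K+\log N))$. So (\ref{eqn:smooth}) is at most
$L^2\sqrt K$ in absolute value for large $N$.
\end{proof}

\section{Small gaps}\label{sec:gap}

The following bound is much weaker than level repulsion near the edges, where typical gaps are of order $N^{-2/3}$, but it is all we
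need. For Wigner matrices, bounds of this type are due to Tao and Vu \cite{TaoVu2011,TaoVu2010}. We follow the argument of
\cite[Section 4]{NguTaoVu2017}, with delocalization and the Berry--Esseen theorem in place of inverse Littlewood--Offord theory.

\begin{lemma}\label{lem:gap}
For a generalized Wigner matrix $H$ and any $1\leq k<N$,
$$
\Prob\big(N(\la_{k+1}-\la_k)\leq L^{-2}\big)\leq C/L .
$$
\end{lemma}

\begin{proof}
Set $\delta=L^{-2}$. For $a\in\unN$, let $H^{(a)}$ be $H$ without its $a$-th row and column, and let $h^{(a)}$ be the $a$-th column of $H$
without its diagonal entry. Let $\mu^{(a)}$ be the $k$-th eigenvalue of $H^{(a)}$, and $v^{(a)}$ a corresponding unit eigenvector, chosen
as a function of $H^{(a)}$. Define $\xi_a=\sqrt N\scp{v^{(a)}}{h^{(a)}}$.

We first show that
\begin{equation}\label{eqn:ball}
\Prob(|\xi_a|\leq2\delta)\leq C\delta .
\end{equation}
Assume (\ref{eqn:iso}) and (\ref{eqn:rig}). By interlacing, $\mu^{(a)}\in[\la_k,\la_{k+1}]\subset[-3,3]$. At $z=\mu^{(a)}+\ii\eta$ we have
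$|G_{aa}|\geq1/6$ by (\ref{eqn:msc}) and (\ref{eqn:iso}). The diagonal entries $G_{ii}-G_{ia}G_{ai}/G_{aa}$ of $(H^{(a)}-z)^{-1}$ are
therefore bounded, and taking imaginary parts gives $\|v^{(a)}\|_\infty^2\leq C\eta$. This last event thus has overwhelming probability,
and it depends only on $H^{(a)}$. Conditionally on such an $H^{(a)}$, $\re\xi_a$ is a sum of independent centered variables. Its variance
is at least $c$, by Definition \ref{def:wig}(ii), and the sum of the third absolute moments is at most
$C\sum_i|v^{(a)}(i)|^3\leq C\sqrt\eta$. By the Berry--Esseen theorem its distribution function is within $C\sqrt\eta\leq C\delta$ of
that of a centered Gaussian of the same variance. This proves (\ref{eqn:ball}).

Now let $u'$ be $u_k$ without its $a$-th coordinate. The eigenvalue equation gives $(H^{(a)}-\la_k)u'=-u_k(a)h^{(a)}$. Pairing with
$v^{(a)}$, we find
$$
|u_k(a)|\,|\xi_a|=\sqrt N\,(\mu^{(a)}-\la_k)\,|\scp{v^{(a)}}{u'}|\leq\sqrt N(\la_{k+1}-\la_k).
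$$
Suppose that $N(\la_{k+1}-\la_k)\leq\delta$ and $\Gamma(H)\leq2$. If $|\xi_a|>2\delta$, then $|u_k(a)|^2\leq1/(4N)$. So the indices
with $|\xi_a|\leq2\delta$ carry at least $3/4$ of the mass of $u_k$, and by (\ref{eqn:deloc}) there are at least $3N/(16L)$ of them.
By (\ref{eqn:ball}) and Markov's inequality, this has probability at most $CL\delta=C/L$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{A comparison theorem for eigenvectors.}
In this section $L=N^{1/500}$. The next theorem is a version of the four moment theorems for eigenvectors of
\cite{KnoYin2013,TaoVu2012}. The proof follows the method of Tao and Vu, including their cutoff function $Q_k$.

\begin{theorem}\label{thm:comp}
Let $H$ and $\widetilde H$ be generalized Wigner matrices of the same symmetry class. Assume that for all $i\leq j$ the mixed moments of
the real and imaginary parts of $h_{ij}$ and of $\widetilde h_{ij}$ agree up to order three, and differ by $\OO(N^{-2-1/4})$ at order
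four. Then for any $\Theta\in\mathscr C^5(\RR^m)$,
$$
\big|\E\,\Theta(X_I(H))-\E\,\Theta(X_I(\widetilde H))\big|\leq C\|\Theta\|_5/L .
$$
\end{theorem}

\begin{proof}
\emph{First step: derivatives.} For a self-adjoint matrix $M$ and $k\in I$, let $d_k=N\min_{j\neq k}|\la_j-\la_k|$. If $d_k>0$,
define, for $s\geq1$,
$$
R_0=u_ku_k^*,\qquad R_s=\sum_{j\neq k}\frac{u_ju_j^*}{(N(\la_j-\la_k))^s}.
$$
These are smooth functions of $M$ on $\{d_k>0\}$. For $s\geq0$ and $v,w\in\cV$ let $Y_s(v,w)=N\scp{v}{R_sw}$. Then
$$
X_k=Y_0(\bq,\bq),\qquad Q_k:=\Tr R_2=\frac1N\sum_aY_2(e_a,e_a),\qquad Q_k\geq d_k^{-2}.
$$
Let $\partial$ be the derivative with respect to the real or imaginary part of one entry of $M$. Then $V=\partial M$ has at most two
nonzero entries, of modulus one. First order perturbation theory gives $\partial\la_k=\Tr(R_0V)$ and
$\partial R_0=-N(R_1VR_0+R_0VR_1)$. Differentiating the identity $NR_1=(M-\la_k+R_0)^{-1}-R_0$, and then $R_s=R_1^s$, we obtain for $s\geq1$
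$$
\partial R_s=N\Big(R_{s+1}VR_0+R_0VR_{s+1}-\sum_{i=1}^sR_iVR_{s+1-i}+s\Tr(R_0V)R_{s+1}\Big).
$$
So for each $s\geq0$, $\partial Y_s(v,w)$ is a sum of $\OO(s+1)$ products $Y_iY_j$ with $i+j=s+1$, with arguments in $\cV$ and
coefficients of modulus one. If we give $Y_s$ the weight $s+1$, each derivative raises the total weight by $2$. Therefore, if
$\Lambda\geq1$ and at the matrix $M$
\begin{equation}\label{eqn:Lambda}
|Y_s(v,w)|\leq C\Lambda^{s+1}\qquad\text{for all }0\leq s\leq7,\ v,w\in\cV,
\end{equation}
then all derivatives of $X_k$ and $Q_k$ of order $r\in\llbracket1,5\rrbracket$ are $\OO(\Lambda^{2r+3})=\OO(\Lambda^{5r})$.

If $\Gamma(M)\leq4$, then (\ref{eqn:deloc}) with $E=\la_k$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eqn:Y}
|Y_0(v,w)|\leq4L,\qquad|Y_s(v,w)|\leq C\,d_k^{1-s}(1+L/d_k)\log N\quad(s\geq1).
\end{equation}
For any $M$ we have $|Y_s(v,w)|\leq Nd_k^{-s}$. Hence, when $d_k\geq L^{-4}$, (\ref{eqn:Lambda}) holds with $\Lambda=L^4$ if
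$\Gamma(M)\leq4$, and with $\Lambda=N$ in any case.

\medskip
\noindent\emph{Second step: cutoff.} Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Define
$$
F(M)=\Theta(X_I(M))\prod_{k\in I}\chi(Q_k/L^6),
$$
with $F(M)=0$ if some $d_k$ vanishes. For large $N$, $F$ vanishes on the open set $\{\min_{k\in I}d_k<L^{-4}\}$. So $F$ is of class
$\mathscr C^5$ everywhere and, by the first step, its derivatives of order $r\leq5$ satisfy
\begin{equation}\label{eqn:F}
|\partial^rF(M)|\leq C\|\Theta\|_5\,L^{100}\ \text{ if }\Gamma(M)\leq4,\qquad|\partial^rF(M)|\leq C\|\Theta\|_5\,N^{25}\ \text{ for all }M.
\end{equation}
If $\Gamma(M)\leq4$ and $d_k\geq L^{-2}$, then $Q_k\leq CL^5\log N\leq L^6$ by (\ref{eqn:Y}). Lemmas \ref{lem:Gamma}(i) and \ref{lem:gap}
therefore give $|\E F(H)-\E\,\Theta(X_I(H))|\leq C\|\Theta\|_5/L$, and the same holds for $\widetilde H$.

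\medskip
\noindent\emph{Third step: replacement.} Take $H$ and $\widetilde H$ independent, and replace the entries $h_{ab}$, $a\leq b$, by
$\widetilde h_{ab}$ one at a time. All intermediate matrices are generalized Wigner matrices, with uniform constants. Consider the step
at $(a,b)$. Let $M(x)$ be the current matrix with its $(a,b)$ entry set to $x$ and its $(b,a)$ entry to $\bar x$, and let $f(x)=F(M(x))$.

For $x\in\{h_{ab},\widetilde h_{ab}\}$ we have $\Gamma(M(x))\leq2$ and $|x|\leq1/8$ with overwhelming probability. On this event
$\Gamma(M(\theta x))\leq4$ for all $\theta\in[0,1]$, by Lemma \ref{lem:Gamma}(ii). Using the second bound of (\ref{eqn:F}) on the complement,
we get
$$
\E|\nabla^4f(0)|\leq C\|\Theta\|_5L^{100},\qquad
\E\Big(|x|^5\sup_{0\leq\theta\leq1}|\nabla^5f(\theta x)|\Big)\leq C\|\Theta\|_5L^{100}N^{-5/2}.
$$
Expand $f$ at $0$ to fourth order. The Taylor coefficients are independent of $h_{ab}$ and $\widetilde h_{ab}$, so the moment
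assumptions give
$$
|\E f(h_{ab})-\E f(\widetilde h_{ab})|\leq C\|\Theta\|_5L^{100}N^{-2-1/4}.
$$
There are at most $N^2$ steps, and $L^{100}N^{-1/4}=N^{-1/20}\leq1/L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}
Let $H=H_N$. We need a matrix with a Gaussian component whose moments match those of $H$, as in \cite[Lemma 3.4]{ErdYauYin2011}. The
following explicit choice also allows dependent real and imaginary parts. Let $\tau=N^{-1/4}$, and for $i\leq j$ set
$$
\widetilde h_{ij}=\theta_{ij}h_{ij}+\sqrt\tau\,g_{ij}.
$$
Here all variables are independent, $g_{ij}$ is a centered Gaussian with the same covariance as $h_{ij}$, and $\theta_{ij}$ equals
$(1-\tau)^{-1}$ with probability $(1-\tau)^3$ and $0$ otherwise. We have
$$
\E\,\theta_{ij}^2=1-\tau,\qquad\E\,\theta_{ij}^3=1,\qquad\E\,\theta_{ij}^4=1+\OO(\tau).
$$
Thus $\widetilde H$ is a generalized Wigner matrix, and the pair $H,\widetilde H$ satisfies the assumptions of Theorem \ref{thm:comp}.

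By Definition \ref{def:wig}(ii) there is a constant $c_0>0$ with $\Cov(h_{ij})\geq c_0\Cov(W_{ij})$ for all $i\leq j$. So we can realize
$g_{ij}$ as the sum of $\sqrt{c_0}\,W_{ij}$ and an independent centered Gaussian. This gives $\widetilde H=H'+\sqrt{c_0\tau}\,W$, where $H'$ is
independent of $W$ and has independent centered entries with $\Cov(h'_{ij})\geq(1-\tau)\Cov(h_{ij})$. The variances in every column of $H'$
have the same sum $\varsigma^2=1-c_0\tau(N-1+2/\beta)/N$. Hence $H'/\varsigma$ is a generalized Wigner matrix, and $\widetilde H$ has the same
eigenvectors as $H'/\varsigma+\sqrt t\,W$, with $t=c_0\tau/\varsigma^2\geq L^{20}N^{-1/3}$. Proposition \ref{prop:div} and Theorem
\ref{thm:comp} now yield
\begin{equation}\label{eqn:smoothmain}
\big|\E\,\Theta(X_I(H))-\E\,\Theta(\bZ)\big|\leq C\|\Theta\|_5\,N^{-1/500}.
\end{equation}

Finally, let $P$ have degree $d\geq1$. Set $T=N^{1/(2000d)}$ and $\Theta(x)=P(x)\prod_j\chi(x_j/T)$, so that
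$\|\Theta\|_5\leq C_PN^{1/2000}$. Lemma \ref{lem:Gamma}, used with $\e=1/(4000d)$, shows that $X_k(H)\leq T$ with overwhelming probability,
while $X_k(H)\leq N$ always. Together with the Gaussian tail bound, this shows that replacing $\Theta$ by $P$ changes each expectation in
(\ref{eqn:smoothmain}) by $\OO(N^{-1})$. This proves (\ref{eqn:main}). The last assertion of the theorem follows, because the law of $\bZ$ is
determined by its moments and bounded even moments give uniform integrability. \qed

\subsection{Proof of Corollary \ref{cor:QUE}.}
We argue by polarization and a second moment bound, as in \cite[Section 5]{BouYau2017}. Let $x_a=\sqrt Nu_k(a)$ and
$\kappa=\E|\mathscr N_1|^4=1+2/\beta$. For $a\neq b$, the average of $|x_a+\theta x_b|^4$ over the $2\beta$-th roots of unity $\theta$ equals
$|x_a|^4+|x_b|^4+2\kappa|x_a|^2|x_b|^2$. We apply (\ref{eqn:main}) to $\bq=e_a$, $e_b$ and $(e_a+\bar\theta e_b)/\sqrt2$, and obtain
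$$
\E(|x_a|^2-1)(|x_b|^2-1)=\OO(N^{-1/1000}),\qquad\E(|x_a|^2-1)^2=\OO(1).
$$
Since $\varphi$ has sum zero, $\sum_a\varphi(a)|x_a|^2=\sum_a\varphi(a)(|x_a|^2-1)$ has second moment $\OO(n^2N^{-1/1000}+n)$. Chebyshev's
inequality completes the proof. \qed

\end{document}
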